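\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\ve}{\epsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title[Asymmetric blow up for the Sinh-Gordon equation]{Asymmetric blow up for the Sinh-Gordon equation: residual mass and the role of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
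We characterize the blow up limits of the Sinh-Gordon equation in a bounded planar domain. A point with local masses $(4\pi k(k-1),4\pi k(k+1))$ must satisfy $k$ complex conditions. For any number of points and any residual mass these conditions are also sufficient, either under a non-degeneracy assumption or up to arbitrarily small boundary data. It follows that asymmetric blow up never occurs in a generic domain, so symmetry cannot be dropped from the known existence theorems. In symmetric domains we construct it, with no assumption on topology or non-degeneracy, for all non-resonant residual masses below the optimal bound $8\pi(2k+1)$.
\end{abstract}
\maketitle

\section{Introduction}
We study the Sinh-Gordon equation
\begin{equation}\label{sg}
\begin{cases}
\Delta u+\rho^+\dfrac{e^u}{\int_\Omega e^udx}-\rho^-\dfrac{e^{-u}}{\int_\Omega e^{-u}dx}=0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
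\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^2=\C$, with $\rho^\pm>0$. It describes equilibria of vortices of two signs \cite{jm} and surfaces of constant mean curvature \cite{wente}. With $\lambda^\pm=\rho^\pm/\int_\Omega e^{\pm u}dx$ it reads
\begin{equation}\label{sgl}
\Delta u+\lambda^+e^u-\lambda^-e^{-u}=0.
\end{equation}

Consider solutions $u_n$ of \eqref{sg} with $\rho^\pm_n\le C$. They blow up if the set $S$ of points near which $\lambda_n^+e^{u_n}+\lambda_n^-e^{-u_n}$ is unbounded is not empty. By \cite{ajy0,jwy,jwyz,os}, along a subsequence $S=\{\xi_1,\dots,\xi_N\}$ is a finite subset of the open set $\Omega$ and
\begin{equation}\label{masses}
\lambda_n^\pm e^{\pm u_n}\rightharpoonup\sum_{i=1}^Nm_\pm(\xi_i)\delta_{\xi_i}+r_\pm,\qquad m_\pm(\xi_i)=4\pi k_i(k_i\mp1),
\end{equation}
where $k_i\in\mathbb Z\setminus\{0\}$ and $r_\pm\in L^1(\Omega)$. The numbers $m_\pm(\xi_i)$ are the local masses and $\int_\Omega r_\pm$ are the residual masses. The blow up at $\xi_i$ is simple if $|k_i|=1$ and asymmetric if $|k_i|\ge2$.

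Grossi and Pistoia \cite{gp} obtained asymmetric blow up without residual mass in domains symmetric about the origin; see \cite{ew} for the Neumann problem in a disc. Ao, Jevnikar and Yang \cite[Theorem 1.2]{ajy} obtained it with any residual mass $\rho_0\in(0,8\pi)$, in simply connected domains invariant under a rotation of even order. The related constructions for Toda systems \cite{dpr,hz,mpw} also use symmetry, and the authors of \cite{mpw} expect further necessary conditions to appear without it. We address two questions left open by these works: whether symmetry is needed, and which residual masses occur.

\subsection{General domains}
We call \emph{limit solution} a solution of
\begin{equation}\label{limit}
-\Delta u_*=\mu e^{u_*}-8\pi\sum_{i=1}^Nk_i\delta_{\xi_i}\ \mbox{ in }\Omega,\qquad u_*=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $\mu\ge0$, the set $S=\{\xi_1,\dots,\xi_N\}\subset\Omega$ is not empty, $k_i\in\mathbb Z\setminus\{0\}$ and $\rho_0:=\int_\Omega\mu e^{u_*}dx<\infty$. If $\mu>0$, then all $k_i$ are positive. Up to a subsequence and a change of sign, every blow up sequence converges to a limit solution (Subsection \ref{s21}). The function
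\[
R_i(x)=u_*(x)-4k_i\log|x-\xi_i|
\]
is smooth near $\xi_i$. With $\partial_z=\frac12(\partial_1-i\partial_2)$, we say that $u_*$ is \emph{balanced} if
\begin{equation}\label{bal}
\partial_zR_i(\xi_i)=\partial_z^3R_i(\xi_i)=\dots=\partial_z^{2|k_i|-1}R_i(\xi_i)=0,\qquad i=1,\dots,N.
\end{equation}

\begin{theorem}\label{t1}
For a limit solution $u_*$ the following are equivalent.
\begin{itemize}
\item[1.] $u_*$ is balanced.
\item[2.] There are smooth solutions $u_n$ of \eqref{sgl} in $\Omega$, with $\lambda_n^\pm>0$, such that $(\lambda_n^+,\lambda_n^-)\to(\mu,0)$ and $u_n\to u_*$ in $C^\infty_{loc}(\overline\Omega\setminus S)$.
\end{itemize}
Every sequence as in 2 satisfies \eqref{masses} with $r_+=\mu e^{u_*}$ and $r_-=0$.
\end{theorem}

The first equation in \eqref{bal} is the usual condition on the location of blow up points. The others seem to be new. For example, let $\mu=0$, $N=1$, and let $\Omega$ be simply connected. Then \eqref{bal} says that the derivatives of orders $2,4,\dots,2|k_1|$ of the Riemann map $(\Omega,\xi_1)\to(B_1,0)$ vanish at $\xi_1$.

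In Theorem \ref{t1} the boundary values of $u_n$ only tend to zero. They can be taken equal to zero if $u_*$ is non-degenerate. This means that the linearized problem has no nontrivial solution in a natural class of functions with poles at $S$; see Definition \ref{nd}.

\begin{theorem}\label{t2}
Let $u_*$ be a balanced, non-degenerate limit solution. For all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{sg} such that, as $\lambda\to0$,
\begin{itemize}
\item[1.] $\rho_\lambda^-\to\sum_i4\pi k_i(k_i+1)$ and $\rho_\lambda^+\to\rho_0+\sum_i4\pi k_i(k_i-1)$. If $\rho_0>0$, then $\rho_\lambda^+$ equals its limit.
\item[2.] $u_\lambda\to u_*$ in $C^\infty_{loc}(\overline\Omega\setminus S)$.
\end{itemize}
\end{theorem}

When some $|k_i|\ge2$, the system \eqref{bal} is overdetermined. We give the set of smooth bounded domains the $C^\infty$ topology, in which nearby boundaries are normal graphs over each other. It is a Baire space.

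\begin{theorem}\label{t3}
There is a residual set of domains $\Omega$ in which every blow up point of every sequence of solutions of \eqref{sg} with bounded $\rho_n^\pm$ is simple.
\end{theorem}

In particular, the theorems of \cite{ajy,gp} on asymmetric blow up are false without symmetry. They fail in a dense set of simply connected domains, for all $k\ge2$ and all residual masses at once.

\subsection{Symmetric domains}
A domain is $l$-symmetric if it is invariant under the rotation by $2\pi/l$ about the origin. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Dirichlet Green function. For $N=1$ and $\xi_1=0$, the substitution $w=u_*+8\pi kG(\cdot,0)$ turns \eqref{limit} into
\begin{equation}\label{mf}
-\Delta w=\rho_0\frac{Ve^w}{\int_\Omega Ve^wdx}\ \mbox{ in }\Omega,\qquad w=0\ \mbox{ on }\partial\Omega,\qquad V=e^{-8\pi kG(\cdot,0)}.
\end{equation}

\begin{theorem}\label{t4}
Let $k\ge1$ and let $\Omega\ni0$ be $l$-symmetric, where $l$ is even or $l\ge2k+1$. Assume one of the following:
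\begin{itemize}
\item[(a)] $0<\rho_0<8\pi(2k+1)$ and $\rho_0\notin8\pi l\N$;
\item[(b)] $\Omega$ is multiply connected, $l\le2k+1$, $\rho_0>0$, and neither $\rho_0$ nor $\rho_0-8\pi(2k+1)$ lies in $8\pi l(\N\cup\{0\})$.
\end{itemize}
For all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{sg} such that, as $\lambda\to0$,
\begin{itemize}
\item[1.] $\rho^+_\lambda=4\pi k(k-1)+\rho_0$ and $\rho^-_\lambda\to4\pi k(k+1)$. The origin is the only blow up point, with $k_1=k$, and the residual mass is $\rho_0$.
\item[2.] With $\alpha_j=4j-2$, there are a compact family of solutions $w_\lambda$ of \eqref{mf} and numbers $\delta_j$, with $\delta_j^{\alpha_j}$ comparable to $\lambda^{k-j+1}$, such that
\[
u_\lambda-w_\lambda+\sum_{j=1}^k(-1)^{k-j}\Big(\log\frac1{(\delta_j^{\alpha_j}+|x|^{\alpha_j})^2}+4\pi\alpha_jH(x,0)\Big)\to0
\]
in $L^\infty(\Omega)\cap H^1(\Omega)$.
\end{itemize}
\end{theorem}

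The case of $l$ even, $\rho_0<8\pi$ and $\Omega$ simply connected is \cite[Theorem 1.2]{ajy}. The next statement shows that the bound in (a) and the condition on $l$ are optimal. It also gives examples with no symmetry.

\begin{proposition}\label{sharp}
Let $k\ge2$. Consider sequences of solutions of \eqref{sg} with one blow up point, $k_1=k$ and residual mass $\rho_0>0$.
\begin{itemize}
\item[1.] In the unit disc such a sequence exists if and only if $\rho_0<8\pi(2k+1)$.
\item[2.] Let $\rho_0<8\pi$, let $l$ be odd with $3\le l\le2k-1$, and let $\ve\ne0$ be small. In the domain $\{|x|<1+\ve\cos l\theta\}$ no such sequence blows up at the origin.
\item[3.] Let $\rho_0<8\pi$. Such sequences exist in some domains that are arbitrarily close to the disc and invariant under no nontrivial isometry.
\end{itemize}
\end{proposition}

We do not decide whether a degenerate balanced solution is always a limit of solutions with exactly zero boundary values. Nor do we treat the resonant values excluded in Theorem \ref{t4}, at which \eqref{mf} itself may lose compactness.

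The proofs use the integrability of \eqref{sgl} instead of a linear theory around approximate solutions. The Lax pair of a smooth solution has trivial monodromy, and this property passes to the limit. The criterion of Duistermaat and Gr\"unbaum \cite{dg} then gives \eqref{bal}. Conversely, \eqref{bal} allows one to remove the singularity by Darboux transformations, as in the work of Adler and Moser \cite{am}. The loop group method of Dorfmeister, Pedit and Wu \cite{dpw} then produces exact local solutions that depend smoothly on their parameters, away from the blow up point, up to the singular limit. Meromorphic data giving smooth solutions were characterized by Dorfmeister and Haak \cite{dh}, and Traizet \cite{tr} combined this method with the implicit function theorem. We glue the local solutions by matching Cauchy data, in the spirit of \cite{bp}. Theorem \ref{t3} uses transversality with respect to the domain, as in \cite{henry}.

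Section \ref{s2} collects the tools. Section \ref{s3} proves the necessity of \eqref{bal} and Theorem \ref{t3}. The local solutions are built in Section \ref{s4}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and the remaining results in Section \ref{s6}.

\section{Preliminaries}\label{s2}
We write $H^s$ for Sobolev spaces, $D=B_1$ and $A=\{\frac12<|z|<1\}$. For $g=\sum g_nz^n$ holomorphic in $A$, we call $g_0$ the constant term of $g$ and set
\[
\Res g=g_{-1},\qquad \I g=\sum_{n\ne-1}\frac{g_n}{n+1}z^{n+1}.
\]
The operator $\I$ is bounded from the holomorphic functions in $H^2(A)$ into $H^3(A)$. Let $\mathcal O$ be the Banach algebra of holomorphic functions in $H^2(D)$. For $k\ge1$ we use the closed subalgebra
\[
\E_k=\{g\in\mathcal O:\ g_1=g_3=\dots=g_{2k-1}=0\}.
\]

\subsection{Limit solutions}\label{s21}
Let $u_n$ be a blow up sequence for \eqref{sg} satisfying \eqref{masses}. It is bounded in $L^1$, so by Jensen's inequality we may assume $\lambda_n^\pm\to\lambda_*^\pm<\infty$. By Green's formula and elliptic estimates, $u_n\to u_*$ in $C^\infty_{loc}(\overline\Omega\setminus S)$, where
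\[
-\Delta u_*=r_+-r_--8\pi\sum k_i\delta_{\xi_i},\qquad r_\pm=\lambda_*^\pm e^{\pm u_*}\in L^1(\Omega).
\]
The mean of $u_*$ on $\partial B_r(\xi_i)$ is $(4k_i+o(1))\log r$. By Jensen's inequality, $\lambda_*^+>0$ forces all $k_i>0$, and $\lambda_*^->0$ forces all $k_i<0$. Hence $u_*$ or $-u_*$ is a limit solution. For any limit solution, $u_*+8\pi\sum k_iG(\cdot,\xi_i)$ has integrable Laplacian. Its exponential is then in every $L^p$, $p<\infty$, by \cite{bm}, so it is smooth in $\overline\Omega$.

Let $\xi=\xi_i$ and $k=k_i>0$. For small $r$ put
\begin{equation}\label{scale}
c=4k\log r+R_i(\xi),\qquad 8a^2=\lambda^+r^2e^c,\qquad8b^2=\lambda^-r^2e^{-c}.
\end{equation}
Then $u$ solves \eqref{sgl} in $B_r(\xi)$ if and only if $U(z)=u(\xi+rz)-c$ solves
\begin{equation}\label{loc}
\Delta U+8a^2e^U-8b^2e^{-U}=0
\end{equation}
in $D$. If $k_i<0$, then $\mu=0$, and we do the same for $-u$ with $k=|k_i|$ and $\lambda^\pm$ exchanged. For $b=0$, Liouville's formula gives the following solutions of \eqref{loc} in $D\setminus\{0\}$:
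\[
L_{a,h}=\log|f|^2-2\log(1+a^2|\I f|^2),\qquad f=z^{2k}e^h,\quad h\in\mathcal O.
\]

\begin{lemma}\label{liou}
For small $a\in\R$ and small real $\varphi\in H^{3/2}(\partial D)$ there is a unique small $h\in\mathcal O$ with $\im h(0)=0$ and $L_{a,h}=\varphi$ on $\partial D$. It depends smoothly on $(a,\varphi)$. Suppose that $U=4k\log|z|+R$ solves \eqref{loc} in $D\setminus\{0\}$ with $b=0$, where $R\in H^2(D)$, $|R|\le1$ and $R=\varphi$ on $\partial D$. Then $U=L_{a,h}$.
\end{lemma}
\begin{proof}
The map $h\mapsto2\re h|_{\partial D}$ is an isomorphism from $\{h\in\mathcal O:\im h(0)=0\}$ onto $H^{3/2}(\partial D)$. The implicit function theorem gives $h$. The difference $d=U-L_{a,h}\in H^1_0(D)$ satisfies $|\Delta d|\le Ca^2|d|$, so $d=0$.
\end{proof}

Thus for small $r$ the rescaled limit solution equals $L_{a,h}$, with $a$ and $h$ as small as we wish. Since $|\I f|^2=O(|z|^{4k+2})$, condition \eqref{bal} at $\xi$ means exactly that $h\in\E_k$.

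\subsection{Local masses}
Set $T(U)=\frac14U_z^2-\frac12U_{zz}=e^{U/2}(e^{-U/2})_{zz}$. If $f$ is holomorphic without zeros and $F'=f$, then $f^{-1/2}$ and $Ff^{-1/2}$ solve the same equation $\phi''=T_f\phi$. Therefore
\begin{equation}\label{Tf}
T\big(\log|f|^2-2\log(1+a^2|F|^2)\big)=T_f:=\frac14\Big(\frac{f'}f\Big)^2-\frac12\Big(\frac{f'}f\Big)'.
\end{equation}
A solution of \eqref{loc} in $D$ satisfies $\partial_{\bar z}T(U)=-\frac14\partial_z(8b^2e^{-U})$. Fix $\vartheta\in C_c^\infty(D)$ equal to $1$ near $\overline B_{1/2}$. Multiplying by $z\vartheta$ and integrating, we get
\begin{equation}\label{M}
\int_D8b^2e^{-U}=\mathcal M(U,b):=\re\int_A\Big(8b^2e^{-U}(1-\vartheta-z\vartheta_z)-4z\vartheta_{\bar z}T(U)\Big).
\end{equation}
The functional $\mathcal M$ is smooth on $H^2(A)\times\R$. If $T(U)$ is holomorphic in $A$, Stokes' formula gives
\begin{equation}\label{M0}
\mathcal M(U,0)=4\pi\re\Res\big(zT(U)\big).
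\end{equation}

\subsection{Loop groups}
Let $\sigma=\diag(1,-1)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A \emph{loop} is a smooth map $\Phi:\{|\zeta|=1\}\to GL_2(\C)$ with $\Phi(-\zeta)=\sigma\Phi(\zeta)\sigma$. It is \emph{positive} if $\Phi$ and $\Phi^{-1}$ extend holomorphically to $|\zeta|<1$. By the Iwasawa decomposition \cite[Theorem 8.1.1]{ps}, \cite{dpw}, every loop factors uniquely as $\Phi=WB$, where $W$ is a unitary loop and $B$ is a positive loop with $B(0)=\diag(\beta_1,\beta_2)$, $\beta_j>0$. Both factors depend smoothly on $\Phi$. We define
\[
\kappa(\Phi)=2\log(\beta_1/\beta_2).
\]
The number $\beta_j^2$ is the minimum of the mean of $|\Phi\eta|^2$ over all $\C^2$-valued $\eta$ in the Hardy space with $\eta(0)$ equal to the $j$-th basis vector. Hence $\kappa$ is continuous for the uniform norm and invariant under rotations of $\zeta$. For $W_1$ unitary, $B_1$ positive with $B_1(0)=\diag(g_1,g_2)$, and $P\in\C$, we have
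\begin{equation}\label{kappa}
\begin{gathered}
\kappa(W_1\Phi B_1)=\kappa(\Phi)+2\log|g_1/g_2|,\qquad\kappa(J\Phi J)=-\kappa(\Phi),\\
\kappa\begin{pmatrix}1&P/\zeta\\0&1\end{pmatrix}=-2\log(1+|P|^2).
\end{gathered}
\end{equation}
In the last case $B=(1+|P|^2)^{-1/2}\left(\begin{smallmatrix}1&0\\ \zeta\bar P&1+|P|^2\end{smallmatrix}\right)$.

Put $X[p,q]=\zeta^{-1}\left(\begin{smallmatrix}0&p\\q&0\end{smallmatrix}\right)$. We recall the basic computation of \cite{dpw}.

\begin{lemma}\label{dpw}
Let $\Phi(z,\cdot)$ be a holomorphic family of loops with $\Phi_z=\Phi X[p,q]$. Then $v=\kappa(\Phi)$ solves $\Delta v+8|p|^2e^v-8|q|^2e^{-v}=0$.
\end{lemma}
\begin{proof}
The matrix $Y=W^{-1}W_z=BXB^{-1}-B_zB^{-1}$ contains only powers $\zeta^n$ with $n\ge-1$. By unitarity $Y^*=-W^{-1}W_{\bar z}=B_{\bar z}B^{-1}$, which contains only nonnegative powers. Hence $Y=X[pe^{v/2},qe^{-v/2}]+\partial_z\log B(0)$. The $\zeta^0$ term of the compatibility condition $Y_{\bar z}+(Y^*)_z+[Y,Y^*]=0$ is
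\[
2\partial_z\partial_{\bar z}\log B(0)+(|p|^2e^v-|q|^2e^{-v})\sigma=0.
\]
Subtracting the diagonal entries gives the claim.
\end{proof}

\section{Necessary conditions}\label{s3}
\subsection{Trivial monodromy}
\begin{proposition}\label{nec}
Let $u_n\to u_*$ as in item 2 of Theorem \ref{t1}. Then $u_*$ is balanced, and \eqref{masses} holds with $r_+=\mu e^{u_*}$ and $r_-=0$.
\end{proposition}
\begin{proof}
Rescale around $\xi_i$ as in \eqref{scale}. We obtain smooth solutions $U_n$ of \eqref{loc} in $D$, with $a_n\to a$ and $b_n\to0$, that converge on $\overline A$ to $L_{a,h}$. For $f=z^{2k}e^h$ we have $\Res(zT_f)=k(k+1)$. By \eqref{Tf}--\eqref{M0}, $\int_D8b_n^2e^{-U_n}\to4\pi k(k+1)$. The divergence theorem gives the other mass, and \eqref{masses} follows. It remains to prove that $h\in\E_k$.

\step1 Fix $E\in\C\setminus\{0\}$. Equation \eqref{loc} is the compatibility condition of the linear system
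\[
\begin{aligned}
\partial_z\eta_1&=\tfrac12U_z\eta_1+E\eta_2,&\qquad\partial_{\bar z}\eta_1&=-a^2e^U\eta_2,\\
\partial_z\eta_2&=\eta_1-\tfrac12U_z\eta_2,&\partial_{\bar z}\eta_2&=-E^{-1}b^2e^{-U}\eta_1.
\end{aligned}
\]
So for $U=U_n$ the system has a fundamental matrix on $D$, equal to the identity at $z=3/4$. These matrices converge in $A$ to a single-valued fundamental matrix of the system with $U=L_{a,h}$ and $b=0$. In the limit $\eta_2$ is holomorphic, it determines $\eta_1$, and $\eta_2''=(E+T_f)\eta_2$. Setting $y=z^ke^{h/2}\eta_2$, we conclude that all solutions of
\begin{equation}\label{ode}
y''-\Big(\frac{2k}z+h'\Big)y'=Ey
\end{equation}
are single-valued around the origin.

\step2 We now check the criterion of \cite{dg}, arguing as in \cite{dh}. The exponents of \eqref{ode} at the origin are $0$ and $2k+1$. By Step 1 there is a solution $y=\sum_{n\ge0}c_nz^n$ with $c_0=1$. Writing $h=\sum h_jz^j$ and $c_{-1}=0$, we have
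\begin{equation}\label{rec}
n(n-2k-1)c_n=Ec_{n-2}+\sum_{j=1}^nj(n-j)h_jc_{n-j},\qquad n\ge1.
\end{equation}
Thus $c_0,\dots,c_{2k}$ are polynomials in $E$. For $n=2k+1$ the right-hand side vanishes for all $E\neq0$.

Suppose that $m\le2k-1$ is the least odd index with $h_m\ne0$. By induction, $c_n=0$ for odd $n\le m$, and $c_{2i}$ and $c_{m+2i}$ have degree at most $i$. Call $\gamma_i$ and $h_m\ve_i$ their coefficients of $E^i$. Then $\gamma_0=1$, $\ve_0=0$ and
\[
2i(2i-2k-1)\gamma_i=\gamma_{i-1},\qquad(m+2i)(m+2i-2k-1)\ve_i=\ve_{i-1}+2im\gamma_i.
\]
The factors on the left are negative as long as the indices $2i$ and $m+2i$ are at most $2k$. Hence $(-1)^i\gamma_i>0$ and $(-1)^{i+1}\ve_i\ge0$ in these ranges. For $n=m+2i=2k+1$, the coefficient of $E^i$ on the right of \eqref{rec} is $h_m(\ve_{i-1}+2im\gamma_i)\ne0$. This is a contradiction.
\end{proof}

\subsection{Generic domains}
\noindent{\bf Proof of Theorem \ref{t3}.}
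Fix $N,M\in\N$ and nonzero integers $k_1,\dots,k_N$ with $|k_1|\ge2$. Call a limit solution with these $k_i$ \emph{bad} if it has the following properties:
\begin{itemize}
\item $\mu\le M$ and $|u_*+8\pi\sum k_iG(\cdot,\xi_i)|\le M$;
\item the points $\xi_i$ are at distance at least $1/M$ from each other and from $\partial\Omega$;
\item $\partial_zR_i(\xi_i)=0$ for all $i$, and $\partial_z^3R_1(\xi_1)=0$.
\end{itemize}
By elliptic estimates, bad solutions in converging domains subconverge to a bad solution. So the set $\mathcal B$ of domains carrying a bad solution is closed. There are countably many such sets. By Subsection \ref{s21} and Proposition \ref{nec}, it suffices to show that $\mathcal B$ has empty interior. Domains with non-analytic boundary are dense, so we fix one, $\Omega$, and show that it is not an interior point of $\mathcal B$.

\step1 Let $u_*$ be a bad solution in $\Omega$. Then $\partial_\nu u_*\ne0$ on some open arc $\Sigma\subset\partial\Omega$. Indeed, suppose $u_*=|\nabla u_*|=0$ on $\partial\Omega$. If $\mu=0$, unique continuation gives $u_*\equiv0$, which is absurd. If $\mu>0$, then $u_*$ solves an analytic elliptic equation with $\Delta u_*\ne0$ on $\partial\Omega$, and the free boundary theorem of Kinderlehrer and Nirenberg \cite{kn} makes $\partial\Omega$ analytic.

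\step2 Let $\mathcal L=\Delta+\mu e^{u_*}$. We claim that
\begin{equation}\label{onto}
\phi\mapsto\big(\mathcal L\phi,\ \partial_z\phi(\xi_1),\dots,\partial_z\phi(\xi_N),\ \partial_z^3\phi(\xi_1)\big)
\end{equation}
maps $\{\phi\in H^6(\Omega):\phi|_{\partial\Omega}\in C_c^\infty(\Sigma)\}$ onto $H^4(\Omega)\times\C^{N+1}$.

Let $\mathcal K$ be the Dirichlet kernel of $\mathcal L$. By unique continuation, $e\mapsto\partial_\nu e|_\Sigma$ is injective on $\mathcal K$. Hence $\mathcal L\phi=g$ can be solved for every $g$, by choosing the boundary values to meet the Fredholm conditions.

If the claim fails, there is therefore a nonzero distribution
\[
\Lambda=\re\Big(c_0\partial_z^3\delta_{\xi_1}+\sum_ic_i\partial_z\delta_{\xi_i}\Big)
\]
that annihilates all solutions of $\mathcal L\phi=0$ with boundary values in $C_c^\infty(\Sigma)$. It annihilates $\mathcal K$, so $\mathcal L\psi=\Lambda$ has a solution with $\psi=0$ on $\partial\Omega$. By Green's formula, $\int_\Sigma\varphi\,\partial_\nu\psi=0$ for every $\varphi\in C_c^\infty(\Sigma)$ orthogonal to $\partial_\nu\mathcal K$. After subtracting an element of $\mathcal K$, we get $\partial_\nu\psi=0$ on $\Sigma$. By unique continuation, $\psi$ is supported in $S$. At a point of its support, the part of highest order of $\mathcal L\psi$ is divisible by $\partial_z\partial_{\bar z}$. This is impossible for $\Lambda$. So $\psi=0$ and $\Lambda=0$, and the claim follows.

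\step3 For small $\Theta\in C^\infty(\partial\Omega)$ let $\Omega_\Theta$ be bounded by the normal graph of $\Theta$. Pull back to $\Omega$ by a diffeomorphism that is affine in $\Theta$ and equals the identity outside a thin collar. Write the pulled back function as
\[
w+\sum_i4k_i\vartheta\big(4M(x-\xi_i)\big)\log|x-\xi_i|,\qquad w\in H^6(\Omega)\cap H^1_0(\Omega).
\]
Equation \eqref{limit} and the $N+1$ complex conditions become an equation
\[
\mathcal G(w,\mu,\xi,\Theta)=0\quad\mbox{in }H^4(\Omega)\times\C^{N+1}.
\]
Here $\mu$ is frozen at $0$ if some $k_i<0$. The map $\mathcal G$ is $C^1$ when $\Theta$ varies in a finite-dimensional space. In $(w,\mu,\xi)$ it is Fredholm of index at most $(2N+1)-(2N+2)=-1$.

At a bad solution in $\Omega$, the derivative in $(w,\Theta)$ is \eqref{onto} applied to $\phi=\dot w-Y\cdot\nabla u_*$, where $Y$ is the velocity field of the diffeomorphism. Since $\phi=-\dot\Theta\,\partial_\nu u_*$ on $\partial\Omega$, this derivative is onto by Steps 1 and 2. The bad solutions in $\Omega$ form a compact set. So one finite-dimensional space $Z\subset C^\infty(\partial\Omega)$ of variations $\Theta$ gives surjectivity at all of them.

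Near this compact set, the zeros of $\mathcal G$ with $\Theta\in Z$ form a $C^1$ manifold of dimension less than $\dim Z$. Its projection to $Z$ has measure zero. For small $\Theta$, every bad solution in $\Omega_\Theta$ lies on this manifold. Hence $\Omega_\Theta\notin\mathcal B$ for almost every small $\Theta\in Z$.\qed

\section{Exact local solutions}\label{s4}
In this section $k\ge1$ is fixed and $\E=\E_k$.

\subsection{Darboux transformations}
For every integer $m\ge-k$ the elements of $z^{2m}\E$ have no residue. Moreover, with bounded operators,
\begin{equation}\label{parity}
\I(z^{2m}\E)\subset z^{2m+1}\E,\qquad\I(z\E)\subset z^2\E\subset\E.
\end{equation}
Given a small $h\in\E$, define
\[
f_k^0=z^{2k}e^h,\qquad F_j^0=-\frac1{\I(1/f_j^0)},\qquad f_{j-1}^0=\frac{(F_j^0)^2}{f_j^0},\qquad j=k,\dots,1.
\]
By \eqref{parity}, the functions $z^{-2j}f_j^0$ and $z^{1-2j}F_j^0$ belong to $\E$ and are close to nonzero constants. In particular $f_0^0$ has no zeros or poles in $D$. Differentiation shows that $F_j^0=\I f_{j-1}^0$.

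We now reverse these steps with small constants of integration $\tau\in\C^k$:
\begin{equation}\label{chain}
f_0=f_0^0,\qquad F_j=\tau_j+\I f_{j-1},\qquad f_j=\frac{F_j^2}{f_{j-1}},\qquad f:=f_k.
\end{equation}
These functions are holomorphic and have no zeros in $A$. They depend smoothly on $(h,\tau)$ in $H^2(A)$, and $f_j=f_j^0$ when $\tau=0$. For $h=0$ they are built from the Adler--Moser polynomials \cite{am}.

The link with Lemma \ref{dpw} is the following identity, which is checked by differentiation. If $\Phi_z=\Phi X[p,q]$ and $Q'=q$, then
\begin{equation}\label{gauge}
\tilde\Phi=J\Phi\Gamma_QJ,\quad\Gamma_Q=\begin{pmatrix}1/Q&-\zeta\\0&Q\end{pmatrix},\quad\mbox{solves}\quad\tilde\Phi_z=\tilde\Phi X[q/Q^2,pQ^2].
\end{equation}
If $F_j'=f_{j-1}$, $(p,q)=(af_j,b/f_j)$ and $Q=-b/F_j$, the new matrix is $X[f_{j-1}/b,ab^2/f_{j-1}]$. Where $Q\neq0,\infty$, the loop $\Gamma_Q$ is positive. So by \eqref{kappa},
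\begin{equation}\label{gk}
\kappa(\tilde\Phi)=4\log|Q|-\kappa(\Phi).
\end{equation}

\begin{lemma}\label{darb}
The following hold.
\begin{itemize}
\item[1.] Each $f_j$ is meromorphic in $D$ and has no residues. For $ab\ne0$, all solutions of $\Phi_z=\Phi X[af_j,b/f_j]$ are meromorphic in $D$.
\item[2.] The function $\omega_j=\partial_{\tau_j}\log f|_{\tau=0}$ is holomorphic in $D\setminus\{0\}$ and has a pole of order exactly $2j-1$ at the origin.
\item[3.] $\Res(zT_f)=k(k+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Item 1 is clear for $j=0$. If it holds for $j-1$, then $F_j$ is a meromorphic primitive of $f_{j-1}$, so $f_j$ is meromorphic. By \eqref{gauge}, so are the solutions for $f_j$. Their monodromy along any closed curve avoiding the zeros and poles of $f_j$ is thus trivial. Letting $b\to0$ gives $\oint f_j\,dz=0$.

For item 2, let a dot denote $\partial_{\tau_j}$ at $\tau=0$, and let $m=2j-1$. Then $\dot f_j/f_j=2/F_j$ has a pole of order $m$. If $i\ge j$ and $\dot f_i/f_i=cz^{-m}+\cdots$, then
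\[
\frac{\dot f_{i+1}}{f_{i+1}}=\frac{2\I\dot f_i}{F_{i+1}}-\frac{\dot f_i}{f_i}=c\,\frac{2i+1+m}{2i+1-m}\,z^{-m}+\cdots.
\]

For item 3, put $v_j=f_j'/f_j$. The function $f_j^{1/2}=F_jf_{j-1}^{-1/2}$ solves $\phi''=T_{f_{j-1}}\phi$. This says that $T_{f_j}=T_{f_{j-1}}-v_j'$. Hence $\Res(zT_f)=\sum_j\Res v_j$. Finally $\Res v_j$ is a winding number, equal to $2j$ for small $\tau$.
\end{proof}

\subsection{The local family}
\begin{proposition}\label{local}
For $(a,b,h,\tau)$ near the origin of $\R^2\times\E\times\C^k$ there is a function $U=U(a,b,h,\tau)$ on $A$ with the following properties.
\begin{itemize}
\item[1.] $U-\log|f|^2$ depends smoothly on the parameters with values in $H^3(A)$, and has bounded derivative. For $b=0$ it equals $-2\log(1+a^2|\I f|^2)$.
\item[2.] If $ab\ne0$, then $U$ extends to a smooth solution of \eqref{loc} in $D$.
\item[3.] If $(a_n,b_n,h_n,\tau_n)\to(a,0,h,0)$ and $a_nb_n\ne0$, the corresponding solutions converge to $L_{a,h}$ in $C^\infty_{loc}(D\setminus\{0\})$.
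\item[4.] If $\tau=0$ and $h$ is invariant under a rotation, then so is $U$.
\end{itemize}
\end{proposition}
\begin{proof}
\step1 Let $\mathcal A$ be the Banach algebra of series $\sum C_n\zeta^n$, where the matrices $C_n$ have entries in $H^3(A)$ and $\sum\|C_n\|<\infty$. For small $a,b$, the equation
\begin{equation}\label{int}
\Phi=I+\I\big(\Phi X[af,b/f]\big)
\end{equation}
is uniquely solved by a Neumann series. The solution is a holomorphic family of loops. It is close to $I$ in $\mathcal A$ and depends smoothly on the parameters.

We claim that $\Phi_z=\Phi X[af,b/f]$. By continuity we may assume $ab\ne0$. Fix $\zeta$. By Lemma \ref{darb}, this differential equation has a single-valued solution $\Psi$ in $A$ with $\Psi(3/4)=I$. It is close to $I$, so its constant term $\Psi_0$ is invertible. Then $\Psi_0^{-1}\Psi$ solves \eqref{int}, and hence equals $\Phi$. We define
\[
U=\log|f|^2+\kappa(\Phi).
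\]

\step2 Write $\Phi=WB$ and let $\Pi$ be the projection onto the nonnegative powers of $\zeta$. The loop $\Xi=B^{-1}B(0)^{-1}$ satisfies $\Phi^*\Phi\,\Xi=B^*B(0)^{-1}$. Therefore
\[
\Xi+\Pi\big((\Phi^*\Phi-I)\Xi\big)=I.
\]
Since $\Phi^*\Phi-I$ is small in $\mathcal A$, this equation determines $\Xi\in\mathcal A$ by another Neumann series, smoothly in the parameters. The $\zeta^0$ coefficient of $\Xi$ is $\diag(\beta_1^{-2},\beta_2^{-2})$. So $\kappa(\Phi)$ is smooth with values in $H^3(A)$, and its derivative is bounded on a small neighborhood. For $b=0$ we have $\Phi=\left(\begin{smallmatrix}1&a\I f/\zeta\\0&1\end{smallmatrix}\right)$, and \eqref{kappa} completes the proof of item 1.

\step3 Let $ab\ne0$. By Lemma \ref{darb}, $\Phi$ is meromorphic in $D$. By Lemma \ref{dpw}, $U$ solves \eqref{loc} outside a finite set. In the transformation \eqref{gauge} the product $pq=ab$ is preserved, and \eqref{gk} gives
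\[
\log|q/Q^2|^2+\kappa(\tilde\Phi)=\log|ab|^2-\big(\log|p|^2+\kappa(\Phi)\big).
\]
After $k$ such transformations we find $U=\pm\big(\log|f_0|^2+\kappa(\hat\Phi)\big)+\mbox{const}$. Here $\hat\Phi_z=\hat\Phi X[a_0f_0,b_0/f_0]$ for some constants $a_0,b_0$. The coefficients of this equation are holomorphic in $D$. Hence $\hat\Phi$ extends to a holomorphic family of loops on $D$, and $U$ is smooth. This proves item 2.

\step4 In item 3, induction in \eqref{chain} shows that $f_j\to f_j^0$ locally uniformly in $D\setminus\{0\}$. The solutions $\Phi$ then converge there too, and so does $\kappa(\Phi)$. Elliptic estimates give smooth convergence.

Finally, let $\tau=0$ and $h(\omega z)=h(z)$ with $|\omega|=1$. Put $C=\diag(\omega^k,\omega^{-k})$. The matrices $\Phi(\omega z,\omega\zeta)$ and $C\Phi(z,\zeta)C^{-1}$ solve the same differential equation and have the same constant term. So they coincide, and item 4 follows from \eqref{kappa}.
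\end{proof}

\subsection{The tower of bubbles}
\begin{lemma}\label{tower}
Let $h\in\E$ be small and let $a$ vary in a compact set of small positive numbers. There are $\delta_j$, with $\delta_j^{\alpha_j}$ comparable to $b^{2(k-j+1)}$, such that as $b\to0^+$
\[
U(a,b,h,0)=L_{a,h}+2\sum_{j=1}^k(-1)^{k-j}\log\Big(1+\frac{\delta_j^{\alpha_j}}{|z|^{\alpha_j}}\Big)+o(1),
\]
uniformly in $z\in D\setminus\{0\}$, $a$ and $h$.
\end{lemma}
\begin{proof}
For $0\le j\le k$ put
\[
b_j=b(ab)^{k-j},\quad p_j=\frac{ab}{b_j}f_j,\quad q_j=\frac{b_j}{f_j},\quad P_j=\I p_j,\quad Q_j=\I q_j.
\]
For $j\ge1$ we have $Q_j=-b_j/F_j=-1/P_{j-1}$, and \eqref{gauge} with $Q=Q_j$ takes $(p_j,q_j)$ to $(p_{j-1},q_{j-1})$. Define $\delta_j$ by
\[
|Q_j|^2=(\delta_j/|z|)^{\alpha_j}(1+O(|z|)),
\]
where the last factor is bounded above and below in $D$. The $\delta_j$ have the stated size, and $\delta_j/\delta_{j+1}\to0$.

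\step1 By \eqref{parity}, the operators $e\mapsto\I(q_j\I(p_je))$ and $e\mapsto\I(p_j\I(q_je))$ map $\E$ into $z^2\E$ with norm $O(ab)$, and no residues occur in them. Summing the Neumann series, we obtain a solution of $\partial_z\Phi_j=\Phi_jX[p_j,q_j]$ with constant term $I$, of the form
\[
\Phi_j=\begin{pmatrix}e_{11}&P_je_{12}/\zeta\\Q_je_{21}/\zeta&e_{22}\end{pmatrix},\qquad e_{mn}\in1+z^2\E,\quad e_{mn}=1+O(b).
\]
In particular $\Phi_k=\Phi$. For $j\ge1$,
\[
\Phi_j\Gamma_{Q_j}=\begin{pmatrix}e_{11}/Q_j&-\zeta e_{11}+P_jQ_je_{12}/\zeta\\e_{21}/\zeta&Q_j(e_{22}-e_{21})\end{pmatrix}.
\]
Here $1/Q_j$ and $P_jQ_j$ vanish at the origin. The last entry lies in $z^{1-2j}\E$, so it has no constant term. The constant term of the matrix is thus the unitary loop $W_0=\left(\begin{smallmatrix}0&-\zeta\\1/\zeta&0\end{smallmatrix}\right)$. Hence $J\Phi_j\Gamma_{Q_j}J=JW_0J\,\Phi_{j-1}$, and \eqref{gk} gives
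\begin{equation}\label{krec}
\kappa(\Phi_j)+\kappa(\Phi_{j-1})=4\log|Q_j|.
\end{equation}

\step2 Let $\ell(t)=2\log(1+|t|^2)$ and
\[
\kappa_j=\sum_{i=1}^j(-1)^{j-i}\ell(Q_i)-\sum_{i=j}^k(-1)^{i-j}\ell(P_i).
\]
Then $\kappa_j+\kappa_{j-1}=\ell(Q_j)-\ell(P_{j-1})=4\log|Q_j|$. By \eqref{krec}, the quantity $|\kappa(\Phi_j)-\kappa_j|$ does not depend on $j$.

Given $z$, choose $j$ with $\delta_j\le|z|\le\delta_{j+1}$, where $\delta_0=0$ and $\delta_{k+1}=1$. Then $P_j$ and $Q_j$ are bounded and $P_jQ_j=O(b)$. So $\Phi_j$ is within $o(1)$ of a bounded triangular loop with unit diagonal. By \eqref{kappa} and the continuity of $\kappa$,
\[
\kappa(\Phi_j)=\ell(Q_j)-\ell(P_j)+o(1).
\]
At this point $z$ we also have $Q_0=o(1)$, $Q_i=o(1)$ for $i<j$, and $P_i=o(1)$ for $i>j$. Hence $\kappa(\Phi_j)=\kappa_j+o(1)$, and so $\kappa(\Phi_k)=\kappa_k+o(1)$. Since $\ell(Q_i)=2\log(1+(\delta_i/|z|)^{\alpha_i})+o(1)$ uniformly, the lemma follows.
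\end{proof}

\section{Blow up in general domains}\label{s5}
\subsection{The matching problem}
Let $u_*$ be a balanced limit solution. Fix a small $r$, and put $B_i=B_r(\xi_i)$ and $\Omega_r=\Omega\setminus\bigcup\overline B_i$. By Lemma \ref{liou}, the rescaling of $\operatorname{sgn}(k_i)u_*$ in $B_i$ is given by Liouville's formula with a small $h_i^*\in\E_{|k_i|}$. Let $\omega_{ij}(x)$ be the corresponding functions of Lemma \ref{darb}, evaluated at $z=(x-\xi_i)/r$. Changing $r$ only multiplies them by constants.

\begin{definition}\label{nd}
We say that $u_*$ is \emph{non-degenerate} if $\psi=0$ whenever $\psi\in C^\infty(\overline\Omega\setminus S)$ and $\dot\mu\in\R$, with $\dot\mu=0$ if $\mu=0$, satisfy
\begin{equation}\label{lin}
\Delta\psi+\mu e^{u_*}\psi+\dot\mu e^{u_*}=0\ \mbox{ in }\Omega\setminus S,\qquad\psi|_{\partial\Omega}=0,\qquad\int_{\partial\Omega}\partial_\nu\psi=0,
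\end{equation}
and near each $\xi_i$, for some $t_{ij},s_{ij}\in\C$,
\begin{equation}\label{adm}
\psi=\re\sum_{j=1}^{|k_i|}\big(t_{ij}\omega_{ij}(x)+s_{ij}(x-\xi_i)^{2j-2}\big)+O(|x-\xi_i|^{2|k_i|}).
\end{equation}
\end{definition}

Write $\lambda^+=s^2$ and $\lambda^-=t^2$. Let $c_i,a_i,b_i$ be given by \eqref{scale}, so that $a_i,b_i$ are fixed multiples of $s,t$ (of $t,s$ if $k_i<0$). For $h_i\in\E_{|k_i|}$ with $\im h_i(0)=0$ and for $\tau_i\in\C^{|k_i|}$, set
\[
U_i(x)=\operatorname{sgn}(k_i)\Big[c_i+U(a_i,b_i,h_i,\tau_i)\Big(\frac{x-\xi_i}r\Big)\Big].
\]
For $v\in H^2(\Omega_r)$ define
\[
\mathcal F(s,t;v,h,\tau)=\Big(\Delta v+s^2e^v-t^2e^{-v},\ (v-U_i)|_{\partial B_i},\ \partial_\nu(v-U_i)|_{\partial B_i}\Big).
\]
This is a smooth map into $L^2(\Omega_r)\times\prod_i\big(H^{3/2}(\partial B_i)\times H^{1/2}(\partial B_i)\big)$. It vanishes at the base point $(\sqrt\mu,0;u_*,h^*,0)$.

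Suppose that $\mathcal F=0$ and $st\ne0$. The function equal to $v$ in $\Omega_r$ and to $U_i$ in $B_i$ lies in $H^2(\Omega)$ and solves \eqref{sgl}. If $v|_{\partial\Omega}$ is smooth, it is smooth in $\overline\Omega$. If the parameters tend to the base point and $v|_{\partial\Omega}\to0$ smoothly, it converges to $u_*$ in $C^\infty_{loc}(\overline\Omega\setminus S)$, by Proposition \ref{local} and elliptic estimates.

\subsection{The linear theory}
Let $\mathcal F'$ be the derivative of $\mathcal F$ in $(v,h,\tau)$ at the base point. Let $\mathcal F_0'$ be its restriction to the variations $\phi$ of $v$ that vanish on $\partial\Omega$.

\begin{lemma}\label{fred}
The operator $\mathcal F_0'$ is Fredholm of index zero, and $\mathcal F'$ is onto.
\end{lemma}
\begin{proof}
By item 1 of Proposition \ref{local}, $\mathcal F_0'$ is a compact perturbation of
\[
(\phi,\dot h,\dot\tau)\mapsto\Big(\Delta\phi,\ (\phi\mp2\re\dot h_i)|_{\partial B_i},\ \partial_\nu(\phi\mp2\re\dot h_i)|_{\partial B_i}\Big).
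\]
Drop $\dot\tau$ and let $\dot h_i$ range over all of $\mathcal O$, with $\im\dot h_i(0)=0$. The operator is then an isomorphism: inverting it means solving the Dirichlet problem in $\Omega$ with prescribed jumps across the circles. The condition $\dot h_i\in\E_{|k_i|}$ removes $2|k_i|$ real dimensions, and $\dot\tau_i$ restores them. So the index is zero.

In particular $\mathcal F'$ has closed range. Let a functional annihilate this range, and let $\psi\in L^2(\Omega_r)$ be its first component. Extend $\psi$ by zero and $\mu e^{u_*}$ smoothly outside $\Omega$. Testing with $\phi\in C_c^\infty(\R^2\setminus\bigcup\overline B_i)$ gives $\Delta\psi+\mu e^{u_*}\psi=0$ in $\R^2\setminus\bigcup\overline B_i$. By unique continuation, $\psi=0$. The other components then vanish, because the Cauchy data of $\phi$ on the circles are arbitrary.
\end{proof}

\subsection{Conclusion}
\noindent{\bf Proof of Theorem \ref{t1}.}
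In view of Proposition \ref{nec}, we only have to show that 1 implies 2. By Lemma \ref{fred} and density, there is a finite-dimensional space $Z\subset C^\infty(\partial\Omega)$ such that $\mathcal F'$ is still onto when $\phi|_{\partial\Omega}\in Z$. The implicit function theorem gives zeros of $\mathcal F$ with $v|_{\partial\Omega}\in Z$ for all $(s,t)$ near $(\sqrt\mu,0)$, and they depend continuously on $(s,t)$. Take $(s_n,t_n)\to(\sqrt\mu,0)$ with $s_nt_n\ne0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}
We impose $v=0$ on $\partial\Omega$ and set $t=\sqrt\lambda$. If $\mu=0$, we also set $s=\sqrt\lambda$. If $\mu>0$, we treat $s$ as an unknown and add the equation
\begin{equation}\label{constraint}
t^2\int_{\Omega_r}e^{-v}+\sum_i\mathcal M\big(U(a_i,b_i,h_i,\tau_i),b_i\big)-\int_{\partial\Omega}\partial_\nu v=\rho_0+\sum_i4\pi k_i(k_i-1).
\end{equation}
By \eqref{M}, its left-hand side is the mass $\rho^+$ of the glued solution. For $t=0$ this left-hand side equals $\sum4\pi k_i(k_i+1)-\int_{\partial\Omega}\partial_\nu v$, by \eqref{Tf}, \eqref{M0} and item 3 of Lemma \ref{darb}. So \eqref{constraint} holds at the base point, and its linearization is $\int_{\partial\Omega}\partial_\nu\phi=0$.

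In both cases the linearized system has index zero by Lemma \ref{fred}. Let $(\phi,\dot h,\dot\tau,\dot s)$ be in its kernel, with $\dot s=0$ if $\mu=0$. At $t=0$ the functions $U_i$ are given by Liouville's formula, so their variations $\dot U_i$ extend to $B_i\setminus\{\xi_i\}$. Together with $\phi$ they form a solution $\psi$ of \eqref{lin}, with $\dot\mu=2\sqrt\mu\,\dot s$. When $\mu=0$ the flux condition is automatic, since $\dot U_i$ is then the real part of a meromorphic function.

Let $g=\dot h_i+\sum_j\dot\tau_{ij}\omega_{ij}$ be the variation of $\log f$ in $B_i$, and let $k=|k_i|$. If $g=O(|z|^m)$, where $m\ge1-2k$, then Liouville's formula gives
\begin{equation}\label{var}
\pm\psi=2\re g+O(|z|^{4k+2+m})+O(|\dot s||z|^{4k+2}).
\end{equation}
Since $\dot h_i\in\E_k$, this implies \eqref{adm}. Hence $\psi=0$, and then $\dot s=0$ by \eqref{lin}. Now \eqref{var} shows that $g$ has no pole. So $\dot\tau_i=0$, because the $\omega_{ij}$ have poles of distinct orders. Applying \eqref{var} to the first nonzero Taylor coefficient, and recalling that $\dot h_i(0)$ is real, we also get $\dot h_i=0$.

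The linearized system is therefore invertible. The implicit function theorem gives $u_\lambda$, and Proposition \ref{nec} gives the limits of the masses.\qed

\section{Blow up in symmetric domains}\label{s6}
\subsection{A degree argument}
We use the following result of Chen and Lin \cite[Theorem 1.4]{cl}. Let $\Omega'\ni0$ be a smooth bounded domain. Let $V'$ be the product of $|y|^{2\gamma-2}$, $\gamma>0$, and a smooth positive function. Suppose that $\rho'>0$ and that neither $\rho'/8\pi$ nor $\rho'/8\pi-\gamma$ is a nonnegative integer. Then the solutions of
\[
-\Delta w=\rho'\frac{V'e^w}{\int_{\Omega'}V'e^w}\ \mbox{ in }\Omega',\qquad w=0\ \mbox{ on }\partial\Omega',
\]
are uniformly bounded. Their Leray--Schauder degree is the sum of the coefficients of the powers with exponent less than $\rho'/8\pi$ in the expansion of
\begin{equation}\label{gen}
(1-t)^{\chi(\Omega')-1}(1-t^\gamma).
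\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{t4}.}

\step1 Let $Y$ be the space of $l$-symmetric functions in $H^2(\Omega)\cap H^1_0(\Omega)$. Consider the compact map
\[
\mathcal T_\rho w=(-\Delta)^{-1}\Big(\rho\frac{Ve^w}{\int_\Omega Ve^w}\Big)
\]
on $Y$. The substitution $y=x^l$ turns the equation $w=\mathcal T_{\rho_0}w$ into the problem above, with
\[
\Omega'=\{x^l:x\in\Omega\},\qquad\rho'=\rho_0/l,\qquad\gamma=(2k+1)/l.
\]
It does not change the degree $d$, since $\mathcal T_\rho$ maps the symmetric functions in $H^1_0(\Omega)$ compactly into $Y$.

Write $(1-t)^{\chi(\Omega')-1}=\sum d_nt^n$, so that $d_0=1$ and $d_n\ge0$. By \eqref{gen}, $d$ is the sum of the $d_n$ with $\rho'/8\pi-\gamma<n<\rho'/8\pi$. In case (a) this range contains $n=0$. In case (b) it contains some $n\ge0$, because $\gamma\ge1$. Moreover $\chi(\Omega)=l\chi(\Omega')-l+1$ then gives $\chi(\Omega')\le0$, so all $d_n$ are positive. In both cases $d>0$.

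For large $M$, the map $(w,\rho)\mapsto(\mathcal T_\rho w,\rho_0)$ therefore has fixed point index $d\neq0$ on
\[
\mathcal U=\{w\in Y:\|w\|<M\}\times(\rho_0/2,2\rho_0).
\]

\step2 For $(w,\rho)\in\overline{\mathcal U}$ put
\[
\mu=\frac\rho{\int_\Omega Ve^w},\qquad u^0=w-8\pi kG(\cdot,0)=4k\log|x|+R.
\]
Define $c,a,b$ by \eqref{scale} with $\lambda^+=\mu$ and $\lambda^-=\lambda$. Uniformly on $\overline{\mathcal U}$, the number $a$ is comparable to $r^{2k+1}$, and $R(r\,\cdot)-R(0)=O(r^{1/2})$ in $H^2(D)$. Fix $r$ small. Let $h$ be given by Lemma \ref{liou} with $\varphi=R(r\,\cdot)-R(0)$.

By uniqueness, $h$ is a power series in $z^l$. Since $l$ is even or $l\ge2k+1$, it follows that $h\in\E_k$. So $U=U(a,b,h,0)$ is defined. By Proposition \ref{local}, $U-L_{a,h}$ is $l$-symmetric and is $O(\sqrt\lambda)$ in $H^3(A)$.

Extend $(U-L_{a,h})(\cdot/r)$ across $\partial B_r$ by a fixed bounded linear operator that commutes with rotations. We obtain $\phi\in H^3(\Omega\setminus B_r)$, supported in $B_{2r}\Subset\Omega$. Set
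\begin{align*}
g&=\mathbf 1_{\Omega\setminus B_r}\Big(\Delta\phi+\mu e^{u^0}(e^\phi-1)-\lambda e^{-u^0-\phi}\Big),\\
m&=\mathcal M(U,b)+\lambda\int_{\Omega\setminus B_r}e^{-u^0-\phi}.
\end{align*}
Then $g=O(\sqrt\lambda)$ in $H^1(\Omega\setminus B_r)$, and $m=4\pi k(k+1)+O(\sqrt\lambda)$ by \eqref{M0}. Hence
\[
(w,\rho)\mapsto\Big(\mathcal T_\rho w+(-\Delta)^{-1}g,\ \ \rho_0+4\pi k(k+1)-m-\int_\Omega g\Big)
\]
is a continuous compact map on $\overline{\mathcal U}$, within $O(\sqrt\lambda)$ of the map of Step 1. For small $\lambda$ it has a fixed point $(w,\rho)$.

\step3 At this fixed point $-\Delta w=\mu e^{u^0}+g$, and $g=0$ in $B_r$. By Lemma \ref{liou}, $u^0=c+L_{a,h}(\cdot/r)$ in $B_r$. Define
\[
u_\lambda=c+U(\cdot/r)\ \mbox{ in }B_r,\qquad u_\lambda=u^0+\phi\ \mbox{ in }\Omega\setminus B_r.
\]
The Cauchy data on $\partial B_r$ agree. By the choice of $g$, the function $u_\lambda$ solves \eqref{sgl} with $(\lambda^+,\lambda^-)=(\mu,\lambda)$ and vanishes on $\partial\Omega$. By \eqref{M}, $\rho^-_\lambda=m$. Consequently
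\[
\rho_\lambda^+=m-\int_{\partial\Omega}\partial_\nu u_\lambda=m+\rho+\int_\Omega g-8\pi k=\rho_0+4\pi k(k-1).
\]
By compactness, $w$ is within $o(1)$ in $Y$ of a solution $w_\lambda$ of \eqref{mf}. Item 1 follows from Propositions \ref{local} and \ref{nec}.

Lemma \ref{tower} and the identity $\sum_j(-1)^{k-j}\alpha_j=2k$ give item 2 in $L^\infty(\Omega)$, after multiplying the $\delta_j$ by $r$. The remainder in item 2 has Laplacian bounded in $L^1(\Omega)$ and normal derivative bounded in $L^2(\partial\Omega)$. Integration by parts then gives convergence in $H^1(\Omega)$.\qed

\subsection{The disc and its perturbations}
\noindent{\bf Proof of Proposition \ref{sharp}.}
Put $K=2k+1$.

\step1 In the disc, existence for $\rho_0<8\pi K$ follows from Theorem \ref{t4} with $l=K$. Conversely, the Cauchy--Schwarz inequality and the Pohozaev identity give
\[
(\rho^+-\rho^-)^2\le2\pi\int_{\partial D}(\partial_\nu u)^2=8\pi(\rho^++\rho^--\pi\lambda^+-\pi\lambda^-).
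\]
In the limit this becomes $\rho_0(\rho_0-8\pi K)\le-8\pi^2\mu<0$. This proves item 1.

\step2 Let $\rho_0<8\pi$. The radial limit solution in the disc is
\[
u_*=4k\log|x|+2\log\frac{1+s_0}{1+s_0|x|^{2K}},\qquad\rho_0=\frac{8\pi Ks_0}{1+s_0}.
\]
It has $\partial_\nu u_*=4k-\rho_0/2\pi>0$. For $m\in\mathbb Z$, the equation $\Delta\psi+\mu e^{u_*}\psi=0$ has the solutions $\psi_me^{\pm im\theta}$, where
\[
\psi_m=|x|^m\Big(m+K\frac{1-s_0|x|^{2K}}{1+s_0|x|^{2K}}\Big).
\]
On $\partial D$ we have $\psi_m=m+K-\rho_0/4\pi$, which is positive for $m\ge1-2k$.

Here $h=0$, so $\omega_j$ is a multiple of $z^{1-2j}$. In the Fourier mode $m\ge1$, condition \eqref{adm} allows only multiples of $\psi_{-m}$ if $m\le2k-1$ is odd, and only multiples of $\psi_m$ otherwise. The boundary condition excludes both. The radial part of a solution of \eqref{lin} is $c\psi_0-\dot\mu/\mu$. The flux condition gives $c=0$, and then $\dot\mu=0$. So $u_*$ is non-degenerate.

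\step3 In the simply connected domain $\{|x|<1+\ve\cos l\theta\}$, problem \eqref{mf} with $\rho_0<8\pi$ has a unique solution, and its linearization is invertible \cite{bl}. The corresponding limit solution is thus smooth in $\ve$. Its derivative at $\ve=0$ is a bounded solution of the linearized equation, with zero flux and boundary values $-\partial_\nu u_*\cos l\theta$. It is therefore a nonzero multiple of $\psi_l\cos l\theta$. Hence $\partial_z^lR_1(0)=c\ve+o(\ve)$ with $c\ne0$. For odd $l\le2k-1$ this violates \eqref{bal}, and item 2 follows from Proposition \ref{nec}.

\step4 Let
\[
u^\ve=L_{a,h}+2\log(1+s_0),\qquad a^2=K^2s_0,\qquad h=\ve(z^2+iz^4+z^K).
\]
Then $u^0=u_*$. The variation of $L_{a,h}$ at $h=0$ in the direction $cz^m$ is $\frac2{m+K}\psi_m\re(ce^{im\theta})$. Since $\partial_\nu u_*>0$, the zero set of $u^\ve$ near $\partial D$ is a curve
\[
|x|=1+\ve\re\big(c_1e^{2i\theta}+ic_2e^{4i\theta}+c_3e^{iK\theta}\big)+O(\ve^2),\qquad c_j\in\R\setminus\{0\}.
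\]
Since $h\in\E_k$, the function $u^\ve$ is a balanced limit solution in the enclosed domain $\Omega^\ve$. A small change of $s_0$ makes its residual mass equal to $\rho_0$. By Step 2, the linearized system in the proof of Theorem \ref{t2} is invertible for $\ve=0$. After pulling back to the disc, it remains invertible for small $\ve$. So the conclusion of that theorem holds for $u^\ve$.

Finally, consider the curvature of $\partial\Omega^\ve$ as a function of normalized arclength. Its Fourier coefficients of orders $2$ and $K$ are nonzero, which excludes nontrivial rotations. The coefficient of order $4$ divided by the square of that of order $2$ is not real, which excludes reflections. This proves item 3.\qed

\end{document}
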